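# Sharp Thresholds for Hidden Clique Inference in the Planted Random Field Curie–Weiss Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the planted random field Curie–Weiss model, an unknown set of $k$ among $n$ binary spins interacts ferromagnetically, and $m$ independent samples are observed. He, Liu and Fan studied the order of the sample complexity of testing and recovery. They left logarithmic gaps for testing at the critical temperature and in part of the high temperature regime. We close these gaps and find the exact constants for testing, almost exact recovery and exact recovery, for every inverse temperature and every law of the field. For large cliques, where testing has no sharp threshold, we find the limiting minimax risk. At the critical temperature the testing threshold is a shifted Ingster–Donoho–Jin boundary. We also disprove a conjecture on tests that do not know the law of the field.

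## 1. Introduction

We consider the problem of finding a group of interacting spins hidden among independent ones. Fix an inverse temperature $\theta>0$ and a probability measure $\mu$ on $\mathbb R$. For $S\subset[n]$ with $|S|=k$, the planted random field Curie–Weiss (pRFCW) model of He, Liu and Fan [14] draws a field $\mathbf h\sim\mu^{\otimes n}$, and then draws $\sigma\in\{-1,1\}^n$ with probability proportional to

$$\exp\Big(\frac{\theta}{2k}\Big(\sum_{i\in S}\sigma_i\Big)^2+\sum_{i\le n}h_i\sigma_i\Big).$$

We observe $m$ independent samples, each with its own unobserved field. They form the columns of an $n\times m$ array $(\sigma_{ij})$, whose law is $P_S$. The null law $P_0$ omits the quadratic term. Limits are taken as $k\to\infty$, with $n$ and $m$ depending on $k$ and with $(\theta,\mu)$ fixed.

**Definition 1.1 (Minimax risk).** Let $\mathcal R=\inf_\psi\,[P_0(\psi=1)+\max_SP_S(\psi=0)]$, where the infimum is over all tests.

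**Definition 1.2 (Recovery).** An estimator $\widehat S$ achieves *almost exact recovery* if $|\widehat S\Delta S|/k\to0$ in probability. It achieves *exact recovery* if $P_S(\widehat S=S)\to1$. Both are required uniformly in $S$.

### 1.1. Motivations

The pRFCW model is a discrete analogue of sparse PCA in which the signal strength is governed by a physical phase transition. For small cliques, the testing bounds of [14] differ by a factor $\log k$ in part of the high temperature regime, and by a power of $\log k$ at the critical temperature. Removing these factors is posed there as an open problem. The other bounds in [14] leave the constants unspecified, so they cannot decide whether testing is easier than recovery for small cliques. We therefore look for the exact location of each threshold.

### 1.2. Contributions

- **Testing.** One theorem gives the exact threshold and the limiting risk below it, at all temperatures. In particular, the logarithmic gaps disappear.
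- **Recovery.** We find the exact thresholds for almost exact and exact recovery. Below the first one, no estimator finds a positive fraction of the clique.
- **Arbitrary fields.** We make no symmetry, centering or moment assumption on $\mu$. First order transitions and coexisting phases are included.
- **Agnostic testing.** For a non-centered field and $\sqrt n\ll k\le n/2$, two samples suffice without any knowledge of $\mu$. This disproves a conjecture of [14].

*Organization.* Section 2 reviews earlier work. Section 3 states the main theorems, Section 4 treats non-centered fields, and Section 5 states the limit theorem behind them. Section 6 lists what remains open. All proofs are in the supplement, and none relies on a result of [14].

*Notations.* For $h\sim\mu$, put $t=\tanh h$, $b=\mathbb Et$ and $a=1-\mathbb Et^2$. Under $P_0$ all entries are i.i.d. with mean $b$. We write $Z$ for a standard Gaussian variable and $\Phi$ for its distribution function. Positive constants $c,C$ do not depend on $k,n,m$. "With high probability" (w.h.p.) means with probability tending to one.

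## 2. Related Work

The closest work is [14]. Earlier, [5, 22] studied tests for structures in high temperature ferromagnets. The papers [4, 21] study sparse external fields in a known Ising model, and [4] obtains sharp constants for that different problem. For Gaussian data, the order of the sample complexity of detecting a correlated clique is studied in [2].

Sharp constants for Gaussian submatrix detection were found in [6] under a balance condition. Recent work gives sharp risk asymptotics [12] and the order of the separation rate without that condition [19]. In those models the entries are independent given the planted location. Here the strength of the signal is random, and the clique spins remain dependent given that strength.

Several of our tools have established origins:

- Threshold counts and the sparse mixture boundary come from [7, 10, 17]. Truncated statistics combined with a union bound also appear in [19].
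- Truncating a second moment over all subsets of the planted set follows [3, 6].
- Our all-or-nothing argument is in the spirit of [23], and the withholding step for exact recovery adapts [13].
- Density ratios between sampling with and without replacement are studied in [9].
- Fluctuations of the magnetization go back to [11] for zero field and [1] for random fields. Gaussian selection among coexisting phases appears in [16].

## 3. Major Results

Define

$$\phi_x(h)=\log\frac{\cosh(\theta x+h)}{\cosh h},\qquad G(x)=\frac{\theta x^2}{2}-\mathbb E\phi_x(h).$$

The function $G$ is real analytic, and $G(x)\ge\theta x^2/2-\theta|x|$. So its set $\mathcal M$ of global minimizers is finite. Each minimizer solves $x=\mathbb E\tanh(\theta x+h)$. Also $G'(0)=-\theta b$ and $G''(0)=\theta(1-\theta a)$.

**Definition 3.1 (Temperature regimes).** The temperature is *high* if $\mathcal M=\{0\}$ and $\theta a<1$. It is *critical* if $\mathcal M=\{0\}$ and $\theta a=1$. It is *low* if $\mathcal M\ne\{0\}$.

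These cases are exhaustive. Comparing $\theta$ with $1/a$ is not enough to identify them. For example, if $h=\pm2$ with equal probabilities and $\theta=5$, then $\theta a<1$ but $G(1)<0=G(0)$.

In the first two regimes $b=0$ and $G'(x)=\gamma x^{2\tau-1}+O(x^{2\tau})$ with $\gamma>0$. Here $\tau=1$ at high temperature and $\tau\ge2$ at the critical temperature. At high temperature, put

$$\lambda=\frac{1-\theta a^2}{(1-\theta a)^2}-1>0.$$

At the critical temperature, put

$$s_c=\frac{1}{\mathbb E|Z|^{2/(2\tau-1)}}\Big(\frac{\gamma^2k}{\theta^2(1-a)}\Big)^{\frac1{2\tau-1}}\ \text{ if }h\not\equiv0,\qquad s_c=\frac{\Gamma(1/4)\sqrt k}{\sqrt{12}\,\Gamma(3/4)}\ \text{ if }h\equiv0.$$

At low temperature, define a law $\nu$ on $\mathcal M$. If $h$ is constant, $\nu$ is uniform. Otherwise $\nu$ is the law of the maximizing index of a centered Gaussian vector with the covariance of $(\phi_x(h))_{x\in\mathcal M}$. Finally, let

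$$\Lambda_u(q)=\log\sum_{\sigma=\pm1}\frac{1+u\sigma}{2}\Big(\frac{1+u\sigma}{1+b\sigma}\Big)^q .$$

**Table 1. The parameters of the three regimes.** Pair correlations in the clique have order $1/s$, and $D\asymp k/s$ is the information carried by one sample.

| | High | Critical | Low |
|---|---|---|---|
| $s$ | $k/\lambda$ | $s_c$ | $1$ |
| $\beta$ | $\lambda/(1+\lambda)$ | $1$ | $1$ |
| $f(q)$ | $\beta q(1+q)/2$ | $q(1+q)/2$ | $\int\Lambda_u(q)\,\nu(du)$ |
| $D$ | $\frac12(\lambda-\log(1+\lambda))$ | $kf'(0)/s$ | $kf'(0)$ |

The function $f$ is smooth and strictly convex, with $f(0)=f(-1)=0$. The thresholds are

$$m_{\rm alm}=\frac{k\log(n/k)}{D},\qquad m_{\rm swap}=s\inf_{0<x<1}\frac{(1-x)\log k+x\log(n-k)}{-f(-x)},$$

$$m_{\rm loc}=\begin{cases}m_{\rm alm}&\text{at high temperature},\\[2pt] \displaystyle s\sup_{0<q\le1}\frac{q\log(n/k)-\log(k/s)}{f(q)}&\text{otherwise}.\end{cases}$$

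Fix $\epsilon\in(0,1)$ throughout.

**Theorem 3.2 (Testing).** Let $\kappa=\dfrac{k^2}{ns}\sqrt{\dfrac m2}$.

1. If $k^2=o(ns)$ and $m\ge(1+\epsilon)m_{\rm loc}$, then $\mathcal R\to0$.
2. If $k^2=o(ns)$ and $m\le(1-\epsilon)m_{\rm loc}$, then $\mathcal R=2\Phi(-\kappa/2)+o(1)$.
3. If $k^2\asymp ns$, then $\mathcal R\to0$ if and only if $m\to\infty$.
4. If $k^2\gg ns$, then $\mathcal R\to0$ whenever $m\to\infty$. One sample already suffices, except possibly at low temperature with $\nu(\{b\})>0$.

In particular, when $k^2=o(ns)$, the sample complexity at every temperature has order

$$\min\Big\{s\log\frac{ns}{k^2},\ \Big(\frac{ns}{k^2}\Big)^2\Big\}.$$

**Theorem 3.3 (Almost exact recovery).** Let $k=o(n)$. If $m\ge(1+\epsilon)m_{\rm alm}$, the maximum likelihood estimator achieves almost exact recovery. If $m\le(1-\epsilon)m_{\rm alm}$ and $S$ is uniform, every estimator with $|\widehat S|\le k$ satisfies $\mathbb E|\widehat S\cap S|=o(k)$.

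**Theorem 3.4 (Exact recovery).** Let $k<n$ and $m_{\rm ex}=\max\{m_{\rm alm},m_{\rm swap}\}$. If $m\ge(1+\epsilon)m_{\rm ex}$, exact recovery is achievable. If $m\le(1-\epsilon)m_{\rm ex}$ and $S$ is uniform, every estimator satisfies $\mathbb P(\widehat S=S)\to0$.

### 3.1. Overview of Techniques

*Two scales of overlap.* The second moment of the likelihood ratio is a sum over the overlap $v$ of two candidate cliques. For $v\ll s$ we use a Fourier expansion without truncation. For $v\gtrsim s$ we truncate the likelihood ratio of every subset of the clique across all samples at once. The logarithmic loss in [14] comes from truncating each sample separately.

*Counting rows.* Given the magnetizations of the clique, the critical and low temperature problems resemble sparse mixtures of rows. Guessing the magnetizations costs roughly $e^m$ in a union bound. So roughly $s$ unusual rows are needed for detection, rather than one.

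### 3.2. High Temperature

Here

$$m_{\rm loc}=m_{\rm alm}=\frac{2k\log(n/k)}{\lambda-\log(1+\lambda)},\qquad m_{\rm swap}=\frac{2(1+\lambda)k}{\lambda^2}\Big(\sqrt{\log k}+\sqrt{\log(n-k)}\Big)^2 .$$

No logarithm is lost anywhere in the regime. The global test takes over at $k^3\log n\asymp n^2$. Thus the lower bound $k\log n$, stated in [14] for all $k=o(n^{2/3})$, needs correction just below $n^{2/3}$.

### 3.3. Low Temperature

For $k=o(\sqrt n)$ and $m\le m_{\rm loc}$ we have $\kappa\to0$. So the risk jumps from $1$ to $0$ at $m_{\rm loc}\asymp\log(n/k^2)$. This corrects the rate $\log n$ of [14] when $k=n^{1/2-o(1)}$. If $b=0$ and $\mathcal M=\{\pm x\}$, then

$$f(q)=\log\frac{(1+x)^{1+q}+(1-x)^{1+q}}2 .$$

### 3.4. Critical Temperature

Carrying out the maximization gives

$$m_{\rm loc}=\begin{cases}2s\Big(\sqrt{\log(n/s)}-\sqrt{\log(k/s)}\Big)^2,&k^4\le ns^3,\\[2pt] s\log(ns/k^2),&k^4>ns^3.\end{cases}$$

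This is $s$ times the Ingster–Donoho–Jin boundary for $k/s$ signals among $n/s$ coordinates. The recovery thresholds are

$$m_{\rm alm}=2s\log(n/k),\qquad m_{\rm swap}=2s\Big(\sqrt{\log k}+\sqrt{\log(n-k)}\Big)^2.$$

For small cliques of polynomial size, testing is therefore strictly easier than recovery, by an explicit constant factor.

## 4. Non-centered Random Field

If $b\ne0$, the temperature is low in the sense of Definition 3.1, so Section 3 applies. It is conjectured in [14] that, in a polynomial range of $k$ above $\sqrt n$, tests that do not know $\mu$ cannot match the constant sample size of tests that do. The next result shows that they can.

**Proposition 4.1.** Let $b\ne0$ and $\sqrt n\ll k\le n/2$. Let $\widehat c$ be the empirical covariance of two samples across the $n$ coordinates. The test that rejects when $|\widehat c|>k^{1/2}n^{-3/4}$ has vanishing Type I and Type II errors.

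## 5. The Limiting Theorems

Let $\sigma_1,\dots,\sigma_k$ be the clique spins in one sample, with the field averaged out. Write

$$U=\frac1k\sum_{i\le k}\sigma_i,\qquad g=\mathbb E[\sigma_1\mid\sigma_2,\dots,\sigma_k].$$

Let $\ell$ be the likelihood ratio of these spins against the null. For $x\ge0$, put

$$\varphi_x(y)=(1+x)^{-1/2}\exp\Big(\frac{xy^2}{2(1+x)}\Big).$$

**Theorem 5.1.**

1. At high and critical temperatures, $\mathbb Ee^{csU^2}\le2$, $|\mathbb EU|\le Cs^{-4/5}$ and $s\,\mathbb E\sigma_1\sigma_2\to1$. Moreover, $\sqrt s\,U$ converges to a law without atoms.
2. At high temperature, $\ell-\varphi_\lambda(\sqrt kU)\to0$ in $L^{1+q}(P_0)$ for some $q>0$.
3. At low temperature, $U$ converges in law to $\nu$, and $\nu\ne\delta_b$. If $b\ne0$, then $b\notin\mathcal M$.
4. In every regime, $|g|\le1-c$ and $\mathbb E(g-\beta U)^2=o(1/s)$.

## 6. Discussions

The local tests and the estimators use exhaustive search, and we prove no computational lower bound. We do not describe the risk inside the windows $m=(1+o(1))m_{\rm loc}$, or its limiting value for bounded $m$ in Theorem 3.2(3). In the exceptional case of Theorem 3.2(4), where a phase with zero magnetization coexists with others, we prove only that $m\to\infty$ suffices. Temperatures that vary with $k$ are also left open.

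## References

1. J. M. G. Amaro de Matos and J. F. Perez. Fluctuations in the Curie–Weiss version of the random field Ising model. *J. Stat. Phys.*, 1991.
2. E. Arias-Castro, S. Bubeck and G. Lugosi. Detecting positive correlations in a multivariate sample. arXiv:1202.5536.
3. E. Arias-Castro and N. Verzelen. Community detection in dense random networks. *Ann. Statist.*, 2014.
4. S. Bhattacharya, R. Mukherjee and G. Ray. Sharp signal detection under ferromagnetic Ising models. arXiv:2110.02949.
5. Y. Cao, M. Neykov and H. Liu. High temperature structure detection in ferromagnets. arXiv:1809.08204.
6. C. Butucea and Yu. Ingster. Detection of a sparse submatrix of a high-dimensional noisy matrix. *Bernoulli*, 2013.
7. T. T. Cai and Y. Wu. Optimal detection of sparse mixtures against a given null distribution. *IEEE Trans. Inform. Theory*, 2014.
8. A. Dembo and O. Zeitouni. *Large Deviations Techniques and Applications*. Springer, 1998.
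9. L. Dümbgen, R. Samworth and J. Wellner. Bounding distributional errors via density ratios. *Bernoulli*, 2021.
10. D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.*, 2004.
11. R. Ellis and C. Newman. Limit theorems for sums of dependent random variables occurring in statistical mechanics. *Z. Wahrsch. Verw. Gebiete*, 1978.
12. S. Goswami and R. Mukherjee. Sharp minimax risks and phase transitions in sparse submatrix detection. arXiv:2605.31583.
13. B. Hajek, Y. Wu and J. Xu. Information limits for recovering a hidden community. *IEEE Trans. Inform. Theory*, 2017.
14. Y. He, H. Liu and J. Fan. Hidden clique inference in random Ising model I: the planted random field Curie–Weiss model. arXiv:2310.00667.
15. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.*, 1963.
16. G. Iacobelli and C. Külske. Metastates in finite-type mean-field models: visibility, invisibility, and random restoration of symmetry. *J. Stat. Phys.*, 2010.
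17. Yu. Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. *Math. Methods Statist.*, 1997.
18. K. Joag-Dev and F. Proschan. Negative association of random variables with applications. *Ann. Statist.*, 1983.
19. P. Knight and J. Chhor. Minimax optimal submatrix detection: sharp non-asymptotic rates. arXiv:2605.09569.
20. P. Massart. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.*, 1990.
21. R. Mukherjee, S. Mukherjee and M. Yuan. Global testing against sparse alternatives under Ising models. *Ann. Statist.*, 2018.
22. M. Neykov and H. Liu. Property testing in high dimensional Ising models. arXiv:1709.06688.
23. J. Niles-Weed and I. Zadik. The all-or-nothing phenomenon in sparse tensor PCA. *NeurIPS*, 2020.

---

# Supplement

We pass to subsequences whenever convenient. We also use that additional samples can only help.

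## I. Proof of Theorem 5.1

Let $G_k(x)=\theta x^2/2-k^{-1}\sum_{i\le k}\phi_x(h_i)$. Put $X=U+Z/\sqrt{k\theta}$, with $Z$ independent of everything else. Summing over the spins shows that, given $\mathbf h$, the variable $X$ has density

$$\sqrt{k\theta/2\pi}\;e^{-kG_k(x)}/z(\mathbf h).\tag{I.1}$$

Here $z(\mathbf h)\ge1$ is the mean of $e^{\theta kU^2/2}$ for independent spins with means $t_i=\tanh h_i$.

Put $\Delta=\sqrt k(G'-G_k')/\theta$ and $T=\Delta(0)$. Let $W$ be $2\sqrt k$ times the Kolmogorov distance between $\mu$ and the empirical law of the $h_i$. The Dvoretzky–Kiefer–Wolfowitz inequality [20] gives $\mathbb P(W>w)\le2e^{-w^2/2}$. Both $\tanh$ and $\operatorname{sech}^2$ have total variation $2$, so integration by parts gives

$$|\Delta|\le W,\qquad|\Delta'|\le\theta W.\tag{I.2}$$

All derivatives of $G$ of order at least two are bounded.

### I.i. Tails and mean

Suppose first that $h\equiv0$ and $\theta=1$. Then $G_k=G$ is even, $G(x)\sim x^4/12$ near zero, and $G\ge c\min(x^4,x^2)$. So $k^{1/4}X$ is uniformly sub-Gaussian and converges to the density proportional to $e^{-y^4/12}$. This proves part 1 in this case.

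In the other high and critical cases, put

$$\rho=k^{-1/(4\tau-2)},\qquad\omega=\sqrt k\rho=k\rho^{2\tau}\ge1,\qquad Y=X/\rho .$$

We have $G(x)\ge c\min(x^{2\tau},x^2)$. By (I.2), for $|y|\ge1$,

$$kG_k(\rho y)\ge\omega(cy^2-\theta W|y|).$$

By (I.1), the conditional density of $Y$ is therefore at most $C\omega e^{-c\omega y^2/2}$ on $|y|\ge C(1+W)$. Hence $Y$ is uniformly sub-Gaussian. So is $U/\rho=\mathbb E[Y\mid\sigma]$, and $\rho^2\asymp1/s$.

Taylor's formula and (I.2) give

$$\sqrt k\,G_k'(X)=\gamma Y^{2\tau-1}-\theta T+O(\rho Y^{2\tau}+\rho W|Y|).\tag{I.3}$$

Integration by parts in (I.1) gives

$$\mathbb E[G_k'(X)\mid\mathbf h]=0,\qquad k\,\mathbb EG_k'(X)^2=\mathbb EG_k''(X).$$

If $\tau=1$, the first identity yields

$$\sqrt k\,\mathbb E[U\mid\mathbf h]=\theta T/\gamma+O_{L^2}(k^{-1/2}).\tag{I.4}$$

In particular $\mathbb EU=O(1/k)$.

If $\tau\ge2$, then $\mathbb EG_k''(X)\le C(\rho^{2\tau-2}+k^{-1/2})\le C\rho^2$. The second identity and (I.3) yield

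$$\|Y^{2\tau-1}-\theta T/\gamma\|_2\le C\rho.\tag{I.5}$$

The real odd root is Hölder continuous, so $Y-(\theta T/\gamma)^{1/(2\tau-1)}\to0$ in $L^2$. Also $T\Rightarrow N(0,1-a)$. This gives the limit law and $s\,\mathbb EU^2\to1$, and hence $s\,\mathbb E\sigma_1\sigma_2\to1$. It also gives $\|U-\mathbb E[U\mid\mathbf h]\|_2=o(\rho)$.

To bound the mean, apply Chebyshev's inequality to (I.5) at level $\rho^{2/3}$, and the Berry–Esseen theorem to $T$. The law of $Y^{2\tau-1}$ is then within Kolmogorov distance $C\rho^{2/3}$ of a centered Gaussian law. Integrating $\mathbb P(Y>y)-\mathbb P(Y<-y)$ and using the tail bound, we obtain $|\mathbb EY|\le C\rho^{2/3}\sqrt{\log k}$. Thus $|\mathbb EU|\le Cs^{-5/6}\sqrt{\log k}\le Cs^{-4/5}$.

### I.ii. The high temperature likelihood ratio

Let $\mu_\sigma$ be the product of the probability measures $(1+\sigma_i\tanh h)\mu(dh)$. Then

$$\ell(\sigma)=e^{\theta kU^2/2}\,\mathbb E_{\mu_\sigma}[1/z(\mathbf h)].$$

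Take any sequence of configurations with $\sqrt kU\to y$. Under $\mu_\sigma$, the central limit theorem gives $T\Rightarrow N((1-a)y,\,a(1-a))$. Applying the Dvoretzky–Kiefer–Wolfowitz inequality to the plus and minus sites separately shows that $W$ is tight.

We have

$$kG_k(x/\sqrt k)=\gamma x^2/2-\theta Tx+O\big(k^{-1/2}(|x|^3+Wx^2)\big),$$

and the left side is at least $cx^2-\theta W|x|$. Hence $z(\mathbf h)-\sqrt{\theta/\gamma}\,e^{\theta^2T^2/2\gamma}\to0$ in probability. Since $1/z\le1$ and $\gamma=\theta(1-\theta a)$, a Gaussian integral gives

$$\ell(\sigma)\to\frac{1-\theta a}{\sqrt{1-\theta a^2}}\exp\Big(\frac{\theta y^2}{2}\Big(1-\frac{(1-a)^2}{1-\theta a^2}\Big)\Big)=\varphi_\lambda(y).$$

The same argument shows that $\mathbb E[T\mid\sigma]=\mathbb E_{\mu_\sigma}[T/z]/\mathbb E_{\mu_\sigma}[1/z]$ converges to a linear function of $y$.

For small $q>0$, we have $E_0\ell^{1+q}=\mathbb E\ell^q\le\mathbb Ee^{q\theta kU^2/2}\le C$. The corresponding moment of $\varphi_\lambda(\sqrt kU)$ is also bounded. Decreasing $q$ gives part 2.

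It follows that $\sqrt kU\Rightarrow N(0,1+\lambda)$. Therefore $\mathbb E\sigma_1\sigma_2=(k\,\mathbb EU^2-1)/(k-1)\sim\lambda/k$, which completes part 1.

### I.iii. Low temperature

By (I.1) and (I.2), for each small $\delta>0$ the variable $X$ is w.h.p. within $\delta$ of $\mathcal M$. For $x\in\mathcal M$, we use $G(y)-G(x)\le C(y-x)^2$ and (I.2) to get

$$\log\int_{|y-x|\le\delta}e^{-kG_k(y)}dy=-k\min G+\sum_i\big(\phi_x(h_i)-\mathbb E\phi_x\big)+O(\delta W\sqrt k+\log k).$$

For $x>y$, the function $\phi_x-\phi_y$ is strictly increasing in $h$. So if $h$ is not constant, the Gaussian vector defining $\nu$ has no ties. Let $k\to\infty$ and then $\delta\to0$. We obtain $U\Rightarrow\nu$ and $\operatorname{Var}(U\mid\mathbf h)\to0$ in probability.

If $|\mathcal M|\ge2$, each coordinate of the Gaussian vector exceeds any other with probability $1/2$. So $\nu$ is not a point mass.

If $h$ is constant, the minimizer is unique for $h\ne0$, and $\mathcal M$ is a symmetric pair for $h=0$. Again $U\Rightarrow\nu$.

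Finally, $b\in\mathcal M$ would give $\mathbb E\tanh(\theta b+h)=\mathbb E\tanh h$, which forces $b=0$. Since $\mathcal M\ne\{0\}$, part 3 follows.

### I.iv. The conditional mean of one spin

Put $y=U-\sigma_1/k$. Let $\langle\cdot\rangle$ denote the Gibbs average over $\sigma_2,\dots,\sigma_k$ with weight $\exp(\theta ky^2/2+\sum_{i\ge2}h_i\sigma_i)$. Define $\bar x\in[-1,1]$ by

$$\tanh\theta\bar x=\langle\sinh\theta y\rangle/\langle\cosh\theta y\rangle .$$

Given $(\sigma_i,h_i)_{i\ge2}$, the field $h_1$ has $\mu$-density proportional to $\cosh(\theta y+h_1)/\cosh(\theta\bar x+h_1)$. Hence

$$g=\mathbb E[J(y,\bar x)\mid\sigma_2,\dots,\sigma_k],\qquad J(y,x)=\frac{\mathbb E[\tanh(\theta y+h)e^{\phi_y(h)-\phi_x(h)}]}{\mathbb E[e^{\phi_y(h)-\phi_x(h)}]}.$$

The function $J$ is smooth, and $|J|<1$ on $[-1,1]^2$. So $|g|\le1-c$.

Next,

$$\tanh(\theta\bar x+h_1)=\mathbb E[\sigma_1\mid\mathbf h]=\mathbb E[\tanh(\theta y+h_1)\mid\mathbf h].$$

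Expand the right side around $\mathbb E[y\mid\mathbf h]$. On the relevant interval, $\tanh'\asymp\operatorname{sech}^2h_1$ and $|\tanh''|\le C\operatorname{sech}^2h_1$. Therefore

$$|\bar x-\mathbb E[U\mid\mathbf h]|\le C\big(\operatorname{Var}(U\mid\mathbf h)+1/k\big).$$

At low temperature with nonconstant $h$, this gives $\bar x-y\to0$ in probability. With constant $h$, the function $J$ does not depend on $x$. Since $J(x,x)=x$ on $\mathcal M$, part 4 follows in both cases.

In the other regimes, $J(y,x)=\theta y-\theta(1-a)x+O(x^2+y^2)$. Thus

$$g=\theta y-\theta(1-a)\,\mathbb E\big[\mathbb E[U\mid\mathbf h]\,\big|\,\sigma_2,\dots,\sigma_k\big]+O_{L^2}(1/s).$$

At the critical temperature, either $a=1$ or $\mathbb E[U\mid\mathbf h]=y+o_{L^2}(s^{-1/2})$. Since $\theta a=1$, part 4 follows.

At high temperature, combine (I.4) with the linear limit of $\mathbb E[T\mid\sigma]$. That convergence holds in $L^2$ because $T$ is bounded in $L^4$. We get $g=\beta'y+o_{L^2}(k^{-1/2})$ for a constant $\beta'$. Now $\mathbb Egy=\mathbb E\sigma_1y\sim\lambda/k$ and $\mathbb Ey^2\sim(1+\lambda)/k$, so $\beta'=\beta$. ∎

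## II. Likelihood Ratios and Row Scores

Let $\ell_v$ be the likelihood ratio of $v$ clique spins in one sample. For any $A\subset[n]$ with $|A|\le k$, put $L_A=\prod_j\ell_{|A|}((\sigma_{ij})_{i\in A})$. Then $L_S=dP_S/dP_0$, and

$$E_S[L_A\mid\text{rows in }S]=L_{A\cap S}.\tag{II.1}$$

Let $\bar L$ be the average of the $L_S$. By symmetry, $\mathcal R=E_0\min(\bar L,1)$. The overlap $V$ of two independent uniform $k$-sets satisfies

$$\mathbb P(V=v)\le\binom kv\Big(\frac kn\Big)^v\le\frac{r^v}{v!},\qquad r:=\frac{k^2}n.$$

Let $\mathbf U=(U_1,\dots,U_m)$ list the clique magnetizations. Given $\mathbf U$, the columns of the clique block are independent, and each is uniform among the vectors with its prescribed sum. For $A\subset S$, let $L_{A|\mathbf U}$ be the conditional $P_0$-density of the rows in $A$. In $E_0L_{A|\mathbf U}^{p}$, the value of $\mathbf U$ is held fixed.

Fix $u_0<1$ with $\mathcal M\subset(-u_0,u_0)$ and $|g|\le u_0$. Theorem 5.1 gives $\mathbb P(|U|>u_0)=o(1/s)$.

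**Lemma II.1.** Let $N\to\infty$, $m\le sN$ and $\eta>0$.

1. At critical and low temperatures, fix $q\in(0,1]$. Then w.h.p. $E_0L_{A|\mathbf U}^{1+q}\le e^{|A|N(f(q)+\eta)}$ for all $A\subset S$.
2. At high temperature, there is $q>0$ such that, for large $k$, we have $E_0L_A^{1+q}\le e^{qm(D|A|/k+\eta)}$ for all $A\subset S$.

*Proof.* (1) Condition on a column with $k_\pm=k(1\pm u)/2$ spins of each sign. Consider a pattern on $v$ sites with $v_\pm$ spins of each sign. The logarithm of its probability, relative to i.i.d. spins of mean $u$, is

$$F(k_+,v_+)+F(k_-,v_-)-F(k,v),\qquad F(p,j)=\sum_{0\le i<j}\log(1-i/p).$$

Let $\widetilde F(p,j)=\int_0^j\log(1-x/p)\,dx$. This function is concave and homogeneous of degree one, so

$$\widetilde F(k_+,v_+)+\widetilde F(k_-,v_-)\le\widetilde F(k,v).$$

Moreover,

$$0\le F(p,j)-\widetilde F(p,j)\le\sum_{0\le i<j}\frac1{p-i}\le\frac{j(1+\log p)}p.$$

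So the logarithm above is at most $Cv\log k/k$ when $|u|\le u_0$. For every $u$, the density relative to $P_0$ is at most $C^v$. Hence

$$\log E_0L_{A|\mathbf U}^{1+q}\le|A|\sum_j\Big(\Lambda_{U_j}(q)+\frac{C\log k}k+C\,\mathbf 1\{|U_j|>u_0\}\Big).\tag{II.2}$$

The summands are nonnegative. After multiplication by $s$, they are uniformly integrable with mean tending to $f(q)$. At the critical temperature this uses $\Lambda_u(q)=f(q)u^2+O(u^4)$ and $s\log k=o(k)$. The law of large numbers finishes the proof.

(2) We have $\varphi_x(y)=\mathbb E\exp(\sqrt xZy-xZ^2/2)$. Let $v=|A|$, let $x=\lambda v/k$, and let $M_A$ be the sum of the spins in $A$. The inequality $\cosh w\le e^{w^2/2}$ gives

$$E_0[\varphi_\lambda(\sqrt kU)\mid\text{spins in }A]\le\varphi_x(M_A/\sqrt v).$$

It also gives $E_0e^{wM_A^2/v}\le(1-2w)^{-1/2}$ for $0\le w<1/2$. Conditional expectation is a contraction, so Theorem 5.1(2) yields, uniformly in $v$,

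$$E_0\ell_v^{1+q}\le(1+x)^{-q/2}(1-qx)^{-1/2}+o(1).$$

The logarithm of the main term is $\frac q2(x-\log(1+x))+O(q^2)$. By convexity, this is at most $qDv/k+O(q^2)$. Take $q$ small. ∎

**Lemma II.2.** Let $N\to\infty$ and $\eta>0$. The following hold w.h.p. under $P_S$.

1. If $m\le sN$, then $\log L_A\le(|A|/k+\eta)sND$ for all $A\subset S$.
2. If $m=sN$, then $\log L_S\ge(1-\eta)mD$.

*Proof.* (1) Since $sND\asymp kN\gg k$, a union bound over the $2^k$ subsets is negligible. At high temperature, use $P_S(L_A>x)\le x^{-q}E_0L_A^{1+q}$ and Lemma II.1(2).

In the other regimes, take $q$ small enough that $f(q)/q$ is close to $f'(0)$. The same inequality, given $\mathbf U$, bounds $L_{A|\mathbf U}$. To pass to $L_A$, apply Markov's inequality with $E_S[L_A/L_{A|\mathbf U}]\le1$.

(2) For any event $\mathcal E$, we have $P_S(L_S\le x,\mathcal E)\le xP_0(\mathcal E)$. So it suffices to find $\mathcal E$ with $P_S(\mathcal E)\to1$ and $P_0(\mathcal E)\le e^{-(1-\eta/2)mD}$.

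At high temperature, take $\mathcal E=\{k\sum_jU_j^2\ge m(1+\lambda')\}$, with $\lambda'<\lambda$ close to $\lambda$. Chernoff's bound gives $P_0(\mathcal E)\le e^{-m(\lambda'-\log(1+\lambda'))/2}$.

In the other regimes, let $I(u)=\Lambda_u'(0)$ be the binary relative entropy. Take $\mathcal E=\{k\sum_jI(U_j)\ge(1-\eta/4)mD\}$. Since $P_0(U=u)\le e^{-kI(u)}$, we have $P_0(\mathcal E)\le(k+1)^me^{-(1-\eta/4)mD}$. Here $\log(k+1)=o(D)$.

In both cases $P_S(\mathcal E)\to1$ by the law of large numbers. ∎

**Lemma II.3.** Fix $\delta>0$.

1. Let $k=o(n)$ and $m\le(1-\epsilon)m_{\rm alm}$. There are events $\mathcal E_S$, determined by the rows in $S$, such that $P_S(\mathcal E_S)\to1$ and
$$\binom nk^{-2}\sum_{|S\cap S'|\ge\delta k}E_0[L_S\mathbf 1_{\mathcal E_S}L_{S'}]\to0.$$
2. Let $m\ge(1+\epsilon)m_{\rm alm}$ and $m/s\to\infty$, and let $\eta>0$ be small enough. Then w.h.p. every set $A$ of size $k$ or $k-1$ with $|A\cap S|\le(1-\delta)k$ satisfies $\log L_A<(1-2\eta)mD$.

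*Proof.* (1) Use the event of Lemma II.2(1) with $sN=(1-\epsilon)m_{\rm alm}$ and $\eta=\epsilon\delta/2$. By (II.1), overlap $v$ contributes at most $2^k(n/k)^{-\epsilon v+\eta k}$. The sum over $v\ge\delta k$ vanishes.

(2) At most $C^k(n/k)^{k-v}$ of these sets have overlap $v$ with $S$. Condition on the rows in $S$, and assume the event of Lemma II.2(1) with $sN=m$. By (II.1) and Markov's inequality, the failure probability is at most

$$kC^k\exp\Big(-\Big(\frac{\delta\epsilon}{1+\epsilon}-3\eta\Big)mD\Big)\to0.\qquad∎$$

For $w\in[-u_0,u_0]^m$, define the score of row $i$ by

$$B_w(i)=\sum_j\log\frac{1+w_j\sigma_{ij}}{1+b\sigma_{ij}}.$$

Let $K(q;w,w')$ be the log moment generating function of this score when the row has independent entries with means $w'_j$.

**Lemma II.4.** Let $N=m/s\to\infty$ and $\eta>0$, and restrict $q$ to a compact set. There is $\delta>0$ such that the following holds w.h.p. For all $w,w'$ within squared Euclidean distance $\delta N$ of $\beta\mathbf U$,

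$$|K(q;w,w')-Nf(q)|\le\eta N,\qquad|K(q;w,b\mathbf 1)-Nf(q-1)|\le\eta N.$$

*Proof.* At low temperature, the summands of $K$ are Lipschitz in $(w_j,w_j')$, and the empirical law of $\mathbf U$ converges to $\nu$. This gives both bounds.

In the other regimes, the $j$th summand is

$$qw_jw_j'+\tfrac12q(q-1)w_j^2+O(w_j^4+w_j'^4).$$

Theorem 5.1 gives $\|\beta\mathbf U\|^2=(\beta+o_p(1))N$ and $\sum_jU_j^4=o_p(N)$. Finally, $w_j^4\le C(U_j^4+(w_j-\beta U_j)^2)$, and the same holds for $w_j'$. ∎

We use two standard consequences of this setup.

*Tilting.* Suppose that a variable $B$ has log moment generating function $N(f(q)+o(1))$ for every $q$. By convexity, this holds locally uniformly in $q$. Under the law tilted by $e^{qB}$, Chernoff's bound gives $|B-Nf'(q)|\le\eta N$ w.h.p. Undoing the tilt, as in the Gärtner–Ellis theorem [8], we obtain, uniformly for bounded $q$,

$$\mathbb P(|B-Nf'(q)|\le\eta N)\ge\exp\big(N(f(q)-qf'(q)-|q|\eta-o(1))\big).\tag{II.3}$$

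For $q=0$, the probability tends to one.

*Negative correlation.* A uniformly permuted vector is negatively associated, and so is a union of independent such vectors [18]. That is, increasing functions of disjoint sets of coordinates have nonpositive covariance. After changing the signs of suitable columns, any sum $\sum_jF_j(\sigma_{ij})$ is increasing in each entry. So, given $\mathbf U$, the events that this sum exceeds a level are pairwise nonpositively correlated over $i\in S$. The same holds for their complements.

## III. Proof of Theorem 3.2

Write $l_0=\log(n/k)$ and $l_1=\log(k/s)$, so that $l_0-l_1=\log(s/r)$. Suppose that $r=o(s)$. Then

$$m_{\rm loc}\asymp s\log(s/r).\tag{III.1}$$

At high temperature this is immediate. In the other regimes, take $q=1$ for the lower bound, and use $f(q)\ge qf'(0)$ for the upper bound.

In those regimes, we may assume that $l_1/\log(s/r)\to\alpha\in[0,\infty]$. Then

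$$\frac{m_{\rm loc}}{s\log(s/r)}\to\sup_{0<q\le1}\frac{q-(1-q)\alpha}{f(q)},$$

with the convention $0\cdot\infty=0$. So some fixed $q$ attains $m_{\rm loc}$ up to any prescribed relative error. If $\alpha=0$, then $m_{\rm loc}\sim m_{\rm alm}$. If $\alpha>0$, then $l_1\ge cl_0$.

### III.i. The global test

Put

$$Y_j=\frac{(\sum_{i\le n}\sigma_{ij}-nb)^2-n(1-b^2)}{\sqrt2\,n}.$$

Under $P_0$, this has mean zero and bounded variance. Under $P_S$, Theorem 5.1 shows that its mean has order $r/s$ and that its variance is at most $C(1+r/s)^2$. Chebyshev's inequality gives

$$\mathcal R\le C(m^{-1}+\kappa^{-2}).\tag{III.2}$$

This proves the sufficiency of $m\to\infty$ in parts 3 and 4. If $r=o(s)$ and $\kappa\to\infty$, then $m\to\infty$, so again $\mathcal R\to0$.

Suppose that $r\gg s$ and that the limit of $\sqrt s(U-b)$ has no atom at zero. Then $|\sum_i\sigma_{i1}-nb|/\sqrt n$ diverges in probability under $P_S$, while it is tight under $P_0$. This completes part 4.

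### III.ii. The local tests

Suppose first that the temperature is high or that $\alpha=0$. Reject when $\max_{S'}\log L_{S'}\ge(1-\eta)mD$. The Type I error is at most $\binom nke^{-(1-\eta)mD}$, which vanishes for small $\eta$. The Type II error vanishes by Lemma II.2(2).

At the critical temperature with $r>s^{3/4}$, the condition $m\ge m_{\rm loc}$ forces $\kappa\to\infty$. Then (III.2) applies.

In the remaining cases, take $m=\lceil(1+\epsilon)m_{\rm loc}\rceil$ and $N=m/s$. Then $N\to\infty$, $\log s\le CN$ and $N\le Cl_0\le C'l_1$. Let $q$ minimize

$$\Psi(q)=Nf(q)-ql_0+l_1$$

over $[0,1]$. We claim that $\min\Psi\ge cN$. For small arguments, $\Psi\ge l_1/2$. For the other arguments, the choice of $m$ gives $\Psi\ge\frac\epsilon{1+\epsilon}Nf$. This proves the claim.

Put $\vartheta=Nf'(q)\ge cN$. The first order conditions give

$$q\vartheta+(l_0-\vartheta)_+=ql_0.$$

For small $\eta>0$, set

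$$\Pi=e^{Nf(q)-q\vartheta},\qquad\bar\pi=\Pi e^{-\vartheta+3\eta N},\qquad d=\tfrac14k\Pi e^{-2\eta N}.$$

Then

$$\frac{d^2}{2n\bar\pi+d}\ge c\,k\Pi\,e^{-(l_0-\vartheta)_+-7\eta N}=c\,s\,e^{\Psi(q)-7\eta N}\ge s\,e^{c'N}.\tag{III.3}$$

Let $\mathcal W$ be the grid of mesh $1/(N\sqrt s)$ in $[-u_0,u_0]^m$, so that $\log|\mathcal W|\le CsN^2$. For $w\in\mathcal W$, let $n_w$ be the number of rows with $B_w(i)\ge\vartheta-\eta N$. Let $\pi_0(w)$ be the null probability of this event for one row. The test is:

> Reject if some $w\in\mathcal W$ satisfies $\pi_0(w)\le\bar\pi$ and $n_w\ge n\pi_0(w)+d$.

By Bernstein's inequality and (III.3), the Type I error is at most $|\mathcal W|\exp(-se^{c'N})\to0$.

Under $P_S$, condition on $\mathbf U$, and let $w$ be a nearest grid point. Then $\|w-\mathbf U\|^2=o_p(N)$. Each clique row has independent entries with means $U_j$. Let $\pi_1$ be the conditional probability that it is counted. Lemma II.4, (II.3) and Chernoff's bound with exponent $1+q$ show that w.h.p.

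$$\pi_1\ge\Pi e^{-2\eta N},\qquad\pi_0(w)\le\bar\pi=o(\pi_1).$$

So the conditional mean of $n_w-n\pi_0(w)$ is at least $k\pi_1/2\ge2d$. By negative correlation, its variance is at most $k\pi_1+n\bar\pi$. Chebyshev's inequality bounds the Type II error by $C(d+n\bar\pi)/d^2+o(1)$, which vanishes by (III.3). This proves part 1.

### III.iii. The lower bound

Assume the hypotheses of part 2. By (III.2), we may assume that $\kappa\to\kappa_0<\infty$. We will choose events $\mathcal E_S$, determined by the rows in $S$, with $P_S(\mathcal E_S)\to1$. Let $\widetilde L$ be the average of $\widetilde L_S=L_S\mathbf 1_{\mathcal E_S}$. Our aim is

$$\limsup E_0\widetilde L^2\le e^{\kappa_0^2}.\tag{III.4}$$

We split the second moment at overlap $\delta s$, where $\delta$ is the small constant fixed in Step 2.

**Step 1: overlaps $v>\delta s$.** At high temperature, their contribution vanishes by Lemma II.3(1).

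In the other regimes, put $N=(1-\epsilon)m_{\rm loc}/s$. Choose a fixed $q$ with $Nf(q)\le(1-\epsilon/2)(ql_0-l_1)$. For small $\eta>0$, define

$$R_v=e^{vN(f(q)+\eta)},\qquad\Theta_v=\Big(\binom kvR_v\,e^{\eta Nv}\Big)^{1/q}.$$

Let $\mathcal E_S$ require two conditions. The first is the event of Lemma II.1(1). The second is that $L_{A|\mathbf U}\le\Theta_{|A|}$ for all $A\subset S$ with $|A|>\delta s$. By Markov's inequality given $\mathbf U$,

$$P_S(\mathcal E_S^c)\le o(1)+\sum_{v\ge1}e^{-\eta Nv}\to0.$$

Let $A=S\cap S'$ have size $v$. Under $P_0$, the variables $\widetilde L_S$ and $\widetilde L_{S'}$ are independent given the rows in $A$. Each has conditional mean at most the average of $L_{A|\mathbf U}\mathbf 1\{L_{A|\mathbf U}\le\Theta_v\}$ over the law of $\mathbf U$, restricted to the event of Lemma II.1(1). Jensen's inequality gives

$$E_0\widetilde L_S\widetilde L_{S'}\le\Theta_v^{1-q}R_v\le\Theta_v\Big/\binom kv.$$

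Since $\binom kv\le(ek/\delta s)^v$, overlap $v$ contributes at most

$$\Big(\frac kn\Big)^v\Theta_v\le\exp\Big(\frac vq\Big(-ql_0+l_1+\log\frac e\delta+N(f(q)+2\eta)\Big)\Big)\le e^{-cNv}.$$

The sum of these terms vanishes.

At low temperature $s=1$, so only $v=0$ remains. It contributes at most $1$, and (III.4) follows. Moreover, $\kappa_0=0$ in this regime by (III.1).

**Step 2: overlaps $v\le\delta s$ at high and critical temperatures.** Drop the truncation, and put $c_p=\mathbb E\sigma_1\cdots\sigma_p$. Parseval's identity gives

$$E_0L_SL_{S'}=\Big(\sum_{p=0}^v\binom vpc_p^2\Big)^m.$$

The number $\binom kpc_p$ is the coefficient of $z^p$ in $\mathbb E\prod_{i\le k}(1+z\sigma_i)$. For complex $w$, we have $|1+w|\le e^{\operatorname{Re}w+|w|^2/2}$. So, by Theorem 5.1(1), this polynomial has modulus at most $2\exp(Ck^2|z|^2/s)$. Cauchy's estimate on the circle $|z|=\sqrt{ps}/k$ gives $c_p^2\le(Cp/s)^p$.

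Thus $\binom vpc_p^2\le(Cv/s)^p$. For small $\delta$, it follows that $E_0L_SL_{S'}\le e^{H(v)}$, where

$$H(v)=Cmv\,s^{-8/5}+\frac{mv^2}{2s^2}\Big(1+o(1)+\frac{Cv}s\Big).$$

By (III.1), we can fix $\delta$ so small that the affine upper bound $Cms^{-8/5}+Cmv/s^2$ for $H(v)/v$ is at most $\frac14\log(s/r)$ on $[0,\delta s]$.

If $r\le1/s$, then $e^{H(v)}\le r^{-v/2}$. The total contribution is at most $e^{\sqrt r}\to1$, as required.

Now let $r>1/s$, so that $m\le Cs\log s$. Fix a large $K_0$. On $K_0r\le v\le\delta s$, we claim that

$$H(v)/v\le\tfrac12\log(v/r).$$

By concavity of the logarithm, it suffices to check the affine bound at the two endpoints. At $v=K_0r$ it tends to zero, since $mr/s^2\le C(r/s)\log(s/r)\to0$. At $v=\delta s$ it is at most $\frac14\log(s/r)$. This proves the claim.

Since $\mathbb P(V=v)\le(er/v)^v$, these overlaps contribute at most $\sum_{v\ge1}(e/\sqrt{K_0})^v$.

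For $v\le K_0r$, observe that

$$mr\,s^{-8/5}=\sqrt{2m}\,\kappa\,s^{-3/5}\le Cs^{-1/10}\sqrt{\log s}\to0.$$

Hence $H(v)\le\kappa^2v^2/r^2+o(1)$. If $\kappa_0=0$, these overlaps contribute at most $1+o(1)$. If $\kappa_0>0$, then $r^2\ge cs/\log s\to\infty$. So $V/r\to1$ in probability, and they contribute at most $e^{\kappa_0^2}+o(1)$. Letting $K_0\to\infty$ proves (III.4).

**Step 3: the limiting risk.** We have $E_0|\bar L-\widetilde L|\to0$. If $\kappa_0=0$, then (III.4) gives $\bar L\to1$ in $L^1$, and so $\mathcal R\to1$.

If $\kappa_0>0$, then $m\to\infty$. Since $r=o(s)$, we have $k=o(n)$, and the clique adds $o(\sqrt n)$ in every $L^p$ to a column sum. So $\operatorname{Var}Y_j\to1$ under both hypotheses, with bounded higher moments. Under $P_S$, the mean of $Y_j$ is asymptotic to $r/(\sqrt2s)$.

By Lyapunov's theorem, $\bar Y=m^{-1/2}\sum_jY_j$ converges to $N(0,1)$ under $P_0$ and to $N(\kappa_0,1)$ under $P_S$. For bounded continuous $F$, expanding the square and using (III.4) gives

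$$\limsup E_0\big(\widetilde L-F(\bar Y)\big)^2\le\mathbb E\big(e^{\kappa_0Z-\kappa_0^2/2}-F(Z)\big)^2.$$

The right side can be made arbitrarily small. Hence $\bar L\Rightarrow e^{\kappa_0Z-\kappa_0^2/2}$ under $P_0$, and $\mathcal R\to2\Phi(-\kappa_0/2)$. This proves part 2.

### III.iv. Bounded sample size

Let $r\asymp s$, with $m$ bounded. At high temperature, $E_0L_S^{1+q}$ is bounded. So $P_S$ is contiguous to $P_0$, and $\mathcal R$ stays away from zero.

In the other regimes, take $\mathcal E_S=\{\max_j\sqrt s\,|U_j|\le C\}$, with $C$ large enough that $P_S(\mathcal E_S)\ge1/2$. Use (II.2) with $q=1$, and Jensen's inequality as in Step 1. This gives

$$E_0\widetilde L^2\le\mathbb Ee^{C'V/s}\le\exp\big(r(e^{C'/s}-1)\big)=O(1).$$

The Paley–Zygmund inequality gives $\mathcal R\ge E_0\min(\widetilde L,1)\ge c$. This completes part 3. ∎

## IV. Proofs of the Recovery Theorems and Proposition 4.1

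### IV.i. Proof of Theorem 3.3

The upper bound follows from Lemmas II.2(2) and II.3(2).

For the lower bound, let $S$ be uniform, and draw $S'$ from the posterior, which is proportional to $L_{S'}$. For any $\eta,\delta>0$, we have $\mathbb P(\bar L<\eta)\le\eta$. Lemma II.3(1) gives

$$\mathbb P(\mathcal E_S,\ \bar L\ge\eta,\ |S\cap S'|\ge\delta k)\le\eta^{-1}o(1).$$

Hence $\mathbb E|S\cap S'|=o(k)$. Let $p_i$ be the posterior probability that $i\in S$. By Cauchy–Schwarz,

$$\mathbb E|\widehat S\cap S|=\mathbb E\sum_{i\in\widehat S}p_i\le\Big(k\,\mathbb E\sum_ip_i^2\Big)^{1/2}=\big(k\,\mathbb E|S\cap S'|\big)^{1/2}=o(k).\qquad∎$$

### IV.ii. Proof of Theorem 3.4

We have $m_{\rm swap}\asymp m_{\rm ex}\asymp s\log n$. In each direction below, $N=m/s\asymp\log n$. Along a subsequence, let $\log k/N\to\alpha_1$ and $\log(n-k)/N\to\alpha_0$. Then $\alpha_0+\alpha_1>0$. Put

$$\psi(x)=f(-x)+(1-x)\alpha_1+x\alpha_0.$$

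For $i\in S$, let $g^i\in[-u_0,u_0]^m$ be the conditional mean of row $i$ given the other rows. Its $j$th entry is a function of $kU_j-\sigma_{ij}$. So, given $U_j$, it takes at most two values as $i$ varies. When $|U_j|\le u_0$, both have conditional probability bounded below. Theorem 5.1(4) and Markov's inequality therefore give

$$\max_{i\in S}\|g^i-\beta\mathbf U\|^2=o_p(N).\tag{IV.1}$$

**Upper bound.** Take $m=\lceil(1+\epsilon)m_{\rm ex}\rceil$. Then $\psi(x)<0$ for some $x\in(0,1)$. The estimator performs three steps for each $i\in[n]$:

1. Let $\widehat S_i$ maximize $L_A$ over the $(k-1)$-subsets of $[n]\setminus\{i\}$.
2. Let $w^i_j$ be $\beta k^{-1}\sum_{l\in\widehat S_i}\sigma_{lj}$, clipped to $[-u_0,u_0]$.
3. Include $i$ in $\widehat S$ if $B_{w^i}(i)\ge\log((n-k)/k)$.

For $i\in S$,

$$E_S[L_S/L_{S\setminus\{i\}}]=\Big(1+\frac{\mathbb E(g-b)^2}{1-b^2}\Big)^m\le e^{CN}.$$

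Since $mD\asymp kN$, Markov's inequality and Lemma II.2(2) show that w.h.p. $\log L_{S\setminus\{i\}}\ge(1-2\eta)mD$ for all $i\in S$. Lemma II.3(2) then gives $\max_{i\le n}|\widehat S_i\Delta S|=o_p(k)$.

Fix $\delta\in(0,1)$. We claim that w.h.p. every set $A$ with $|A|\le\delta k$, contained in $S$ or in $S^c$, satisfies

$$\sum_j\Big(\sum_{l\in A}\sigma_{lj}\Big)^2\le C\delta k^2N.\tag{IV.2}$$

At low temperature this is trivial. In the other regimes, condition on $\mathbf U$. The centered column sums $\xi_j$ are independent and sub-Gaussian with variance proxy $\delta k$. This is Hoeffding's inequality, which also holds for sampling without replacement [15]. So $\mathbb Ee^{\xi_j^2/(4\delta k)}\le\sqrt2$.

A union bound over at most $(n+1)^{\delta k}$ sets gives

$$\sum_j\xi_j^2\le C\delta k(m+\delta k\log n)\le C'\delta k^2N.$$

The conditional means contribute at most $\delta^2k^2\|\mathbf U\|^2$, and $\|\mathbf U\|^2\le CN$ w.h.p. This proves (IV.2).

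Consequently, $\max_i\|w^i-\beta\mathbf U\|^2=o_p(N)$. By Lemma II.4 and (IV.1), w.h.p. all of the following hold:

$$K(-x;w^i,g^i)\le N(f(-x)+\eta)\quad(i\in S),$$

$$K(1-x;w^i,b\mathbf 1)\le N(f(-x)+\eta)\quad(i\notin S).$$

The event indexed by $i$ depends only on the rows other than $i$. Condition on those rows, apply Chernoff's bound, and sum over $i$. The error probability is at most

$$o(1)+2\exp\big(N(f(-x)+\eta)+(1-x)\log k+x\log(n-k)\big).$$

This vanishes for $\eta<-\psi(x)$.

**Lower bound.** If $m_{\rm alm}>m_{\rm swap}$, then $k=o(n)$ and Theorem 3.3 applies. So take $m=\lfloor(1-\epsilon)m_{\rm swap}\rfloor$. Under the uniform prior, maximum likelihood is optimal. It therefore suffices to find, w.h.p., a set more likely than $S$. For $i\in S$ and $i'\notin S$,

$$\log\frac{L_{(S\setminus\{i\})\cup\{i'\}}}{L_S}=B_{g^i}(i')-B_{g^i}(i).\tag{IV.3}$$

We first show that, for every fixed $q$ and $i\in S$,

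$$\log E_S[e^{qB_{g^i}(i)}\mid\mathbf U]=N(f(q)+o_p(1)).\tag{IV.4}$$

The left side is a sum of $m$ i.i.d. terms. At low temperature these terms are bounded, and (IV.4) follows from Theorem 5.1(3) and (4).

In the other regimes, each term is a copy of $\log(1+\xi)$, where $\xi=\mathbb E[(1+g\sigma_1)^q\mid U]-1$. The variable $1+\xi$ is bounded away from zero. We have $\mathbb Eg^4=o(1/s)$ and

$$\mathbb E\xi=\tfrac12q(q+1)\mathbb Eg^2+O(\mathbb Eg^4)=(f(q)+o(1))/s.$$

Also, $|\mathbb E[g\sigma_1\mid U]|\le\beta U^2+\mathbb E[\,|g-\beta U|\mid U]$, which gives $\mathbb E\xi^2=o(1/s)$. These estimates prove (IV.4).

The choice of $m$ gives $\psi(x)\ge\epsilon((1-x)\alpha_1+x\alpha_0)$ on $[0,1]$. Define

$$e_1(x)=\psi(x)-x\psi'(x)=\alpha_1+f(-x)+xf'(-x),$$

$$e_0(x)=\psi(x)+(1-x)\psi'(x)=\alpha_0+f(-x)-(1-x)f'(-x).$$

Let $x^*$ minimize $\psi$ on $[0,1]$. There are three cases.

- If $0<x^*<1$, then $e_0(x^*)=e_1(x^*)=\psi(x^*)>0$.
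- If $x^*=0$, then $e_0(0)=\alpha_1+\psi'(0)>0$. Indeed, $\psi'(0)\ge0$, and $\alpha_1=0$ forces $\psi'(0)\ge\epsilon\alpha_0$.
- If $x^*=1$, then $e_1(1)>0$ by the symmetric argument.

By continuity, there are real numbers $x_0<x_1$ such that

$$\big(x_1=0\ \text{ or }\ e_1(x_1)>0\big)\qquad\text{and}\qquad\big(x_0=1\ \text{ or }\ e_0(x_0)>0\big).$$

Take $\eta$ small. Apply (II.3) with $q=-x_1$, using (IV.4). By negative correlation and Chebyshev's inequality, w.h.p. some $i\in S$ satisfies

$$B_{g^i}(i)\le N(f'(-x_1)+\eta).$$

If $x_1=0$, any fixed row of $S$ does so w.h.p.

Choose such an $i$ using only the rows in $S$. The rows outside $S$ remain i.i.d. By (IV.1) and Lemma II.4, their scores have log moment generating function $N(f(q-1)+o_p(1))$. Apply (II.3) to this function with $q=1-x_0$. We find w.h.p. an $i'\notin S$ with

$$B_{g^i}(i')\ge N(f'(-x_0)-\eta).$$

If $x_0=1$, any fixed row outside $S$ does so w.h.p.

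Strict convexity gives $f'(-x_0)>f'(-x_1)$. So (IV.3) is positive for small $\eta$. ∎

### IV.iii. Proof of Proposition 4.1

Let $\bar\sigma_j$ be the mean of column $j$. Then

$$\widehat c=\frac1n\sum_i(\sigma_{i1}-b)(\sigma_{i2}-b)-(\bar\sigma_1-b)(\bar\sigma_2-b).$$

Under $P_0$, this is $O_p(n^{-1/2})$.

Under $P_S$, condition on $(U_1,U_2)$. The clique part of the sum is an affine function of a hypergeometric variable, with variance $O(k)$. The remaining rows are independent. Hence

$$\widehat c=\frac kn\Big(1-\frac kn\Big)(U_1-b)(U_2-b)+O_p(n^{-1/2}).$$

By Theorem 5.1(3), both $|U_j-b|$ are w.h.p. bounded away from zero. Since $n^{-1/2}\ll k^{1/2}n^{-3/4}\ll k/n$, both errors vanish. ∎
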